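\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{moethm}{Theorem}
\newtheorem*{introthm}{Theorem \ref{mainThm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Zo}{Z^\circ}
\DeclareMathOperator{\Vol}{Vol}

\title{On Stable Rationality of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moe used the motivic volume and Newton polytopes to extend Schreieder's range
of non-stably rational hypersurfaces. We give a short proof of this result. It
uses an explicit quartic polynomial, Hensel's lemma, and two classical theorems
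on quadratic forms. The proof works in every degree at least four and every
dimension at least three, so it also recovers the stable irrationality theorems
of Hotchkiss and of B\"ohning--von Bothmer--Pirutka--Zhang. The same polynomial
treats double covers and some divisors in products of projective spaces.
\end{abstract}

\maketitle

\section*{Introduction}

A variety is \emph{stably rational} if its product with some projective space
is rational. Artin--Mumford found the first unirational complex varieties
without this property \cite{AM72}. Voisin showed how to pass from such special
examples to the very general member of a family \cite{Voi15}, and her method
was applied to hypersurfaces by Colliot-Th\'el\`ene--Pirutka \cite{CTP16} and
Totaro \cite{Tot16}. Schreieder then reached all degrees $d\geq\log_2N+2$ in
dimension $N\geq3$ \cite{Sch19}. By combining Schreieder's examples with the
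motivic volume of \cite{NS19,NO22}, Moe obtained the following bound, which is
the theorem we set out to reprove.

\begin{moethm}[{\cite[Theorem 5.2]{Moe23}}]
Suppose that $N=n+r\geq 3$ with $2^{n-1}-2\leq r\leq 2^n-2+2^{n-2}(n-1)$. In
characteristic $0$, a very general hypersurface in $\P^{N+1}$ of degree
$d\geq n+2$ is not stably rational.
\end{moethm}

Lange--Schreieder gave a cycle-theoretic approach to this bound \cite{LS24}.
Recently Ottem settled quartic sixfolds \cite{Ott26}, Hotchkiss removed the
bound on $N$ for $d\geq 5$ \cite{Hot26}, and
B\"ohning--von Bothmer--Pirutka--Zhang removed it for $d=4$ \cite{BBPZ26}. The
last two papers construct a quadric bundle with an unramified cohomology class
and apply Schreieder's specialization theorem. That step relies on alterations
of odd degree and on the vanishing theorem \cite[Theorem 9.2]{Sch19}. Low
dimensions are taken from earlier work.

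Our proof is based on affine varieties of the form
\begin{equation}\label{introEq}
w^2+\lambda\Big(\sum_{i=1}^n(x_i+x_i^{-1})+\sum_{j=1}^r c_ju_j^2\Big)=1,
\end{equation}
where $\lambda$ is a constant and the $c_j$ are monomials in the $x_i$. Consider
the points, over extensions of the ground field, at which the Pfister form
$\langle1,x_1\rangle\otimes\dots\otimes\langle1,x_n\rangle$ is anisotropic. The
terms $x_i+x_i^{-1}$ prevent such points from going to infinity. They behave
like a compact component of a real variety, in that no rational curve can leave
them. This obstructs stable rationality for varieties degenerating to
\eqref{introEq}, whatever happens at the boundary of the degeneration.

As an illustration, take the quartic fourfold
\[
ab(w^2-1)+\lambda\big(b(a^2+1)+a(b^2+1)+ab(x+y)+t^{-2}(xy-1)^2\big)=0.
\]
Substitute $y=x^{-1}+tu$, divide by $ab$, and set $t=0$. The result is
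\eqref{introEq} with torus coordinates $a,b,x$ and with $c_1=x^2/ab$. A
recursion that adds three variables at a time extends this example to higher
dimensions, and gives the following.

\begin{introthm}
Let $N\geq 3$ and $d\geq 4$. Over an algebraically closed field of
characteristic different from $2$, a very general hypersurface of degree $d$ in
$\P^{N+1}$ is not retract rational. In particular, it is not stably rational.
\end{introthm}

In Moe's theorem the condition $N\geq3$ forces $n\geq2$, hence $d\geq4$, so all
of its cases are included. The statement of Theorem \ref{mainThm} is known from
\cite{Hot26,BBPZ26}. Those papers also exclude a decomposition of the diagonal,
which we do not discuss. Our contribution is the proof. It needs no motivic
volume, Chow groups, Galois cohomology, resolutions or alterations, and it
quotes no earlier example of an irrational variety.

Several of the ideas come from earlier work. Schreieder \cite{Sch19}, following
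\cite{CTO89,HPT18}, used monomial subforms of a Pfister form, Hensel's lemma at
the boundary, and a degeneration with a section to prove non-vanishing.
Specializing rational curves instead of zero-cycles appears in
\cite{CTP16,CT19}, and non-proper degenerations appear in \cite{LS24,LZ25}.
Rescaling the normal directions of a toric variety with different weights, so
that products of binomials become diagonal terms, is the main device of
\cite{BBPZ26}, where it is applied to Segre embeddings of
$(\P^1)^a\times(\P^2)^b$. The new ingredients here are the equation
\eqref{introEq}, the use of Lemma \ref{integralLemma} in place of alterations
and the vanishing theorem, and the recursion in Section \ref{section3}.

Section \ref{section1} lists the standard facts we use. Section \ref{section2}
proves the obstruction, and Section \ref{section3} writes down the quartics. In
Section \ref{section4} we deduce Theorem \ref{mainThm} and its analogues for
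double covers and products. Moe derives his bound from a theorem on inclusions
of polytopes. We do not need that theorem, but we give a short proof of it in
Appendix \ref{appendixA}.

\subsection*{Notation}
Throughout, $k$ is an uncountable algebraically closed field of characteristic
different from $2$, with prime field $k_0$. We fix an element $\lambda\in k$
that is transcendental over $k_0$. A \emph{monomial} is a Laurent monomial with
coefficient $1$.

\section{Rationality and Pfister forms}\label{section1}

\subsection{Retract rationality}
An integral variety $X$ is \emph{retract rational} if there are rational maps
$\iota\colon X\dashrightarrow\A^M$ and $\rho\colon\A^M\dashrightarrow X$ such
that $\rho\circ\iota$ is defined and equal to the identity. This is a birational
property, and over an infinite field it follows from stable rationality. It is
unaffected by an extension of algebraically closed ground fields, as one sees by
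spreading out $\iota,\rho$ and specializing.

Consider the polynomials supported on a fixed finite set of monomials. We call
such a polynomial \emph{very general} if its coefficients are algebraically
independent over the prime field. This excludes countably many proper closed
subsets of the parameter space. In a given characteristic, all the resulting
hypersurfaces over algebraically closed fields are base changes of the geometric
generic one. So to prove that none of them is retract rational, it is enough to
treat one, over one algebraically closed field.

\subsection{Quadratic forms}
We write $\langle a_1,\dots,a_n\rangle$ for the form $\sum a_iT_i^2$, where all
$a_i\neq 0$. A \emph{Pfister form} is a product
$\langle1,a_1\rangle\otimes\dots\otimes\langle1,a_n\rangle$. Its diagonal
entries are the $2^n$ products of subsets of the $a_i$. We use the following
facts, in which all fields and residue fields have characteristic different
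from $2$.

\begin{enumerate}
\item[(Q1)] (Hensel's lemma.) Over a complete discretely valued field, a
diagonal form with unit entries is anisotropic if and only if its reduction is
anisotropic \cite[VI, \S1]{Lam05}.
\item[(Q2)] (Pfister.) An isotropic Pfister form is hyperbolic
\cite[X, Theorem 1.7]{Lam05}.
\item[(Q3)] (Milnor.) Let $q$ be a form over a rational function field
$\ell(s)$. Suppose that $q$ has a diagonalization with unit entries over the
completion at each closed point of $\A^1_\ell$. Then $q$ is Witt equivalent to a
form defined over $\ell$ \cite[IX, Theorem 3.1]{Lam05}.
\end{enumerate}

Statement (Q3) is exactness in the middle of Milnor's sequence for the Witt
group of $\ell(s)$, since the hypothesis makes all second residues of $q$ vanish.

\section{A quadric bundle over the torus}\label{section2}

\subsection{Anisotropic points}

\begin{definition}
Let $n\geq1$ and let $c_1,\dots,c_r$ be monomials in $x_1,\dots,x_n$. We call
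\[
g=\sum_{i=1}^n(x_i+x_i^{-1})+\sum_{j=1}^rc_ju_j^2
\]
\emph{admissible} if the exponent vectors of $1,x_1,\dots,x_n,c_1,\dots,c_r$ are
pairwise distinct modulo $2$.
\end{definition}

Fix an admissible $g$, and put
\[
U=\{w^2+\lambda g=1\}\subset\Gm^n\times\A^{r+1},\qquad
\pi=\langle1,x_1\rangle\otimes\dots\otimes\langle1,x_n\rangle.
\]
Let $E$ be a field containing $k$. We call a point $P\in U(E)$
\emph{anisotropic} if the form $\pi(P)$ is anisotropic over $E$. A point with
coordinates in $k$ is never anisotropic, because $k$ is algebraically closed.

\begin{lemma}\label{existenceLemma}
There are a field $\ell\supset k$ and an anisotropic point
$P_0=(x,u,w_0)\in U(\ell)$ such that $w_0\neq0$ and the $x_i,u_j$ are
algebraically independent over $k$.
\end{lemma}

\begin{proof}
Extend the $\lambda$-adic absolute value of $k_0(\lambda)$ to $k$, and let
$\kappa$ be the residue field. Let $\ell$ be the completion of $k(x,u)$ for the
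Gauss norm. Its residue field is $\kappa(x,u)$. Since $|\lambda g|<1$ and
$|2|=1$, the element $1-\lambda g$ has a square root $w_0\in\ell^\times$.

Suppose that $\pi$ has a nontrivial zero over $\ell$. Scale it, reduce it, and
clear denominators. This gives a relation
$\sum_{\epsilon\in\{0,1\}^n}x^\epsilon f_\epsilon^2=0$ with
$f_\epsilon\in\kappa[x,u]$ not all zero. That is impossible, since the leading
monomials of the nonzero summands have distinct exponents modulo $2$.
\end{proof}

\begin{lemma}\label{integralLemma}
Let $E\supset k$ be complete for a discrete valuation $\nu$ that is trivial on
$k$. If $P=(x,u,w)\in U(E)$ is anisotropic, then the $x_i$ are units, and the
$u_j$ and $w$ are integral.
\end{lemma}

\begin{proof}
Let $I=\{i:\nu(x_i)\neq0\}$. For $i\in I$, the element $x_i+x_i^{-1}$ has
negative valuation. It can be written as $x_i\xi_i^2$, because one of
$1+x_i^{2}$ and $1+x_i^{-2}$ is a square by Hensel's lemma. The equation of $U$
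becomes
\[
w^2+\sum_{i\in I}\lambda x_i\xi_i^2+\sum_{j}\lambda c_ju_j^2=\beta,
\qquad\text{where }\beta=1-\lambda\sum_{i\notin I}(x_i+x_i^{-1}).
\]
Note that $\nu(\beta)\geq0$. Suppose that some summand $T$ on the left has
$\nu(T)<0$. Then $T-\beta=T(1-\beta/T)$ is $T$ times a nonzero square. As
$\lambda$ is a square in $k$, we obtain a nontrivial zero of
$\langle1,x_1,\dots,x_n,c_1,\dots,c_r\rangle$. By admissibility this is a
subform of $\pi(P)$, a contradiction.

So every summand is integral. Hence $I$ is empty, the $c_j$ are units, and the
$u_j$ and $w$ are integral.
\end{proof}

\begin{proposition}\label{curveProp}
Let $\ell\supset k$ be a field and let $\gamma\in U(\ell(s))$. If $\gamma$ is
defined at $s=0$ and $\gamma(0)\in U(\ell)$ is anisotropic, then $\gamma$ is
defined at $s=\infty$ and $\gamma(\infty)\in U(\ell)$ is anisotropic.
\end{proposition}

\begin{proof}
Consider $\pi(\gamma)$ over the completion of $\ell(s)$ at a closed point. If it
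is isotropic there, it is hyperbolic by (Q2). If not, its entries are units by
Lemma \ref{integralLemma}. In both cases it has a diagonalization with unit
entries. By (Q3), it is Witt equivalent to a form $q$ over $\ell$, which we may
take to be anisotropic.

By (Q1), the form $\pi(\gamma)$ is anisotropic over $\ell(\!(s)\!)$, so
$q\neq0$. Also by (Q1), the form $q$ stays anisotropic over $\ell(\!(1/s)\!)$.
Over this field $\pi(\gamma)$ is therefore not hyperbolic, so it is anisotropic
by (Q2). Lemma \ref{integralLemma} shows that $\gamma$ is defined at $\infty$,
and (Q1) shows that $\gamma(\infty)$ is anisotropic.
\end{proof}

\subsection{The obstruction}
The second half of the next proof is an instance of the specialization of
$R$-equivalence \cite{Kol04,Mad}. We carry it out directly with a Newton polygon.

\begin{theorem}\label{obstructionThm}
Let $\Phi\in k[t][x^{\pm1},u,w]$ satisfy $\Phi\equiv w^2+\lambda g-1\pmod t$,
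with $g$ admissible. Suppose that $X=\{\Phi=0\}\subset\Gm^n\times\A^{r+1}$ is
geometrically integral over $k(t)$. Then $X$ is not retract rational over
$\overline{k(t)}$.
\end{theorem}

\begin{proof}
Suppose that it is. Then maps $\iota,\rho$ as in Section \ref{section1} exist
over a finite extension $K$ of $k(t)$. Completing at a place above $t=0$, we
embed $K$ in $k(\!(\tau)\!)$ with $t\in\tau k[\![\tau]\!]$. Take $\ell$ and
$P_0=(x,u,w_0)$ from Lemma \ref{existenceLemma}. Let
$L=\bigcup_{m\geq1}\ell(\!(\tau^{1/m})\!)$, with its valuation
$\nu\colon L^\times\to\Q$.

Since $2w_0\neq0$, Hensel's lemma lifts $P_0$ to a point $P=(x,u,w)\in X(L)$
with $w\in w_0+\tau\ell[\![\tau]\!]$. Comparing coefficients of powers of $\tau$
shows that the $x_i,u_j$ are algebraically independent over $K$. So $P$ lies
over the generic point of $X_K$, and $\rho(\iota(P))=P$. Choose $A\in\A^M(K)$ in
the domain of $\rho$, and set $Q=\rho(A)\in X(K)$. Then
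\[
\gamma(s)=\rho\Big(\frac{\iota(P)+sA}{1+s}\Big)\in X(L(s))
\]
satisfies $\gamma(0)=P$ and $\gamma(\infty)=Q$.

Embed $X$ and $U$ in projective space by $(1:x:x^{-1}:u:w)$. Both are closed in
the chart where the first coordinate is nonzero. Write
$\gamma=[\gamma_0+\gamma_1s+\dots+\gamma_Ds^D]$, where the $\gamma_j$ are vectors
over $L$ with $[\gamma_0]=P$ and $[\gamma_D]=Q$. For $\gamma_j\neq0$, let $\nu_j$
be the least valuation of an entry of $\gamma_j$, and let $\bar\gamma_j\neq0$ be
the reduction of $\tau^{-\nu_j}\gamma_j$. Consider the lower convex hull of the
points $(j,\nu_j)$. We claim that for each of its vertices $(j,\nu_j)$, the point
$[\bar\gamma_j]$ lies in $U(\ell)$ and is anisotropic.

The claim holds for $j=0$, since $[\bar\gamma_0]=P_0$. Suppose that it holds for
$j$. Let $j'>j$ be the next vertex, and let $-\theta$ be the slope of the edge
between them. The vector $\tau^{-\nu_j-j\theta}\sum_i\gamma_i(\tau^\theta s)^i$
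has integral coefficients, and its reduction has the form
\[
\bar\gamma_js^j+\dots+\bar\gamma_{j'}s^{j'}.
\]
This vector satisfies the reductions of the homogenized equations of $X$. Its
first coordinate is nonzero, because that of $\bar\gamma_j$ is. It therefore
defines a point of $U(\ell(s))$, with value $[\bar\gamma_j]$ at $0$ and limit
$[\bar\gamma_{j'}]$ at $\infty$. Proposition \ref{curveProp} gives the claim
for $j'$.

Thus $[\bar\gamma_D]$, which is the reduction of $Q$, is anisotropic. But $Q$ is
defined over $k(\!(\tau)\!)$, so its reduction has coordinates in $k$. This is a
contradiction.
\end{proof}

\section{Degenerations of quartics}\label{section3}

\begin{proposition}\label{quarticProp}
Let $N\geq3$. There is a polynomial of degree $4$ in $N+1$ variables,
\[
F=h(w^2-1)+\lambda H,
\]
with the following properties.
\begin{enumerate}
\item The polynomials $h$ and $H$ do not involve $w$, the coefficients of $H$ lie
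in $k_0(t)$, and $h$ is a product of one or two of the variables.
\item There is an open immersion $\Gm^n\times\A^{r+1}\to\A^{N+1}$ over $k(t)$
that preserves $w$ and is given by elements of $k[t][x^{\pm1},u,w]$. Under this
substitution $h$ becomes a monomial in $x$, and $F/h$ becomes an element of
$k[t][x^{\pm1},u,w]$ congruent to $w^2+\lambda g-1$ modulo $t$, with $g$
admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
For $N=3$, use variables $w,a,x,y$ and take
\[
h=a,\qquad H=a(x+y)+a^2x+y+t^{-2}(xy-1)^2.
\]
Put $x_1=x$, $x_2=ax$ and $y=x^{-1}+tu$. Then $H/h$ is congruent modulo $t$ to
$x_1+x_1^{-1}+x_2+x_2^{-1}+x_1^3x_2^{-1}u^2$, which is admissible.

For $N\geq4$, write $N=3m+1+e$ with $m\geq1$ and $0\leq e\leq2$. The variables
are $w$, the $n=m+2$ torus coordinates $a,b,x_1,\dots,x_m$, and the $r=2m-1+e$
further variables
\[
(z_1,\dots,z_r)=(y_1,\ p_2,y_2,\ \dots,\ p_m,y_m,\ v_1,\dots,v_e).
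\]
This makes $N+1$ variables in all. To each $z_j$ we attach a value $\mu_j$, a
polynomial $q_j$ of degree at most $4$, and a monomial $c_j$, according to the
following table. Here $2\leq i\leq m$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
z_j&\mu_j&q_j&ab\,c_j&c_j\text{ mod squares}\\ \hline
y_1&x_1^{-1}&(x_1y_1-1)^2&x_1^2&ab\\
p_i&x_{i-1}x_i&x_i(y_{i-1}p_i^2-2x_ip_i+x_{i-1}x_i^2)&x_{i-1}^{-1}x_i
   &ab\,x_{i-1}x_i\\
y_i&x_i^{-1}&(x_iy_i-1)(p_iy_i-x_{i-1})&x_{i-1}x_i^2&ab\,x_{i-1}\\
v_1&0&x_mv_1^2&x_m&ab\,x_m\\
v_2&0&ax_mv_2^2&ax_m&b\,x_m
\end{array}
\]
Besides the torus coordinates, $q_j$ involves only $z_j$ and possibly $z_{j-1}$.
In each row one checks that
\begin{equation}\label{squareEq}
q_j\big|_{z_{j-1}=\mu_{j-1}}=ab\,c_j\,(z_j-\mu_j)^2,
\end{equation}
where no substitution is made for $j=1$. Put $\omega_j=3^{r-j}$, and define
\[
h=ab,\qquad
H=b(a^2+1)+a(b^2+1)+ab\sum_{i=1}^m(x_i+y_i)+\sum_{j=1}^rt^{-2\omega_j}q_j.
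\]

The substitution $z_j=\mu_j+t^{\omega_j}u_j$ identifies $\Gm^n\times\A^{r+1}$
with the open set where $abx_1\cdots x_m\neq0$. Since $\omega_{j-1}=3\omega_j$,
equation \eqref{squareEq} gives
\[
q_j\equiv t^{2\omega_j}ab\,c_ju_j^2\pmod{t^{3\omega_j}}.
\]
So $H/h$ has no pole at $t=0$, and it is congruent modulo $t$ to
\[
g=a+a^{-1}+b+b^{-1}+\sum_{i=1}^m(x_i+x_i^{-1})+\sum_{j=1}^rc_ju_j^2.
\]
The squarefree monomials in the last column of the table are pairwise distinct,
and each involves at least two variables. Hence $g$ is admissible.
\end{proof}

\section{Applications}\label{section4}

\subsection{Hypersurfaces in projective space}

\begin{theorem}\label{mainThm}
Let $N\geq 3$ and $d\geq 4$. Over an algebraically closed field of
characteristic different from $2$, a very general hypersurface of degree $d$ in
$\P^{N+1}$ is not retract rational. In particular, it is not stably rational.
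\end{theorem}

\begin{proof}
Take $F$ and $h$ from Proposition \ref{quarticProp}. Let $G$ be a polynomial of
degree $d$ in the same variables, all of whose coefficients lie in $k$ and are
algebraically independent over $k_0(\lambda)$. As $F$ is defined over
$k_0(\lambda,t)$, the coefficients of $F+tG$ are algebraically independent over
$k_0$. So $F+tG=0$ is an affine chart of a very general hypersurface of degree
$d$ over $\overline{k(t)}$. In particular, it is integral.

The substitution of Proposition \ref{quarticProp} identifies a dense open subset
of this hypersurface with $\{\Phi=0\}$, where $\Phi=(F+tG)/h$. The substitution
involves no negative power of $t$, so $\Phi\equiv w^2+\lambda g-1\pmod t$. By
Theorem \ref{obstructionThm}, the hypersurface is not retract rational. As
explained in Section \ref{section1}, one such example suffices.
\end{proof}

\subsection{Double covers}

\begin{theorem}
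Let $N\geq3$ and let $d\geq6$ be even. The double cover of $\P^N$ with a very
general branch divisor of degree $d$ is not retract rational.
\end{theorem}

\begin{proof}
Choose $G$ as before, but in the $N$ variables other than $w$. The polynomial
$h^2-\lambda hH$ has degree at most $6$, so $W^2=h^2-\lambda hH-tG$ defines a
very general double cover. Setting $W=hw$ and dividing by $h^2$ gives the
equation $F/h+tG/h^2=0$, to which Theorem \ref{obstructionThm} applies.
\end{proof}

This contains \cite[Theorem 5.8]{Moe23}, apart from the cases $d=4$ with
$N=3,4$, which are due to \cite{Voi15,HPT19}.

\subsection{Products of projective spaces}
The next statement contains \cite[Theorem 5.1]{Moe23}.

\begin{theorem}
Let $d_1\geq2$ and $d_2\geq3$. A very general divisor of bidegree $(d_1,d_2)$ in
$\P^3\times\P^4$ or in $\P^4\times\P^4$ is not retract rational.
\end{theorem}

\begin{proof}
For $m=1$ and $e=2$, the polynomial $F$ has degree $2$ in $(w,y_1,v_2)$ and
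degree $3$ in $(a,b,x_1,v_1)$. For $\P^4\times\P^4$, add a variable $v_3$ to the
first group, and add a last row to the table with $\mu_j=0$ and $q_j=bx_1v_3^2$.
The new $c_j$ equals $ax_1$ modulo squares, so $g$ remains admissible. In both
cases, argue as in Theorem \ref{mainThm} with $G$ of bidegree $(d_1,d_2)$.
\end{proof}

\appendix

\section{Inclusions of polytopes}\label{appendixA}

This appendix is independent of the rest of the paper, and $k$ now has
characteristic $0$. We keep Moe's strategy of varying one coefficient. A second
use of the Nicaise--Ottem formula replaces his toroidal models and the
logarithmic geometry needed to construct them.

For a Laurent polynomial $f=\sum c_mx^m$ and a lattice polytope $\alpha$, let
$f_\alpha$ be the sum of the terms with $m\in\alpha$. Let $\Zo(f)$ be the zero
locus of $f$ in the torus. A polytope is \emph{stably rational} if $\Zo(f)$ is
stably rational for very general $f$ with that Newton polytope. Moe's condition
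$(M)$, with reduced monomials as in his proof, says the following about a
polytope $\delta$: for each facet, some lattice point of $\delta$ has lattice
distance exactly $1$ from that facet and at most $1$ from every facet.

Let $K$ be the field of Puiseux series in $t$ over $k$. The motivic volume $\Vol$
is a homomorphism from the free abelian group on stable birational types over $K$
to the one over $k$. It satisfies $\Vol[Y_K]=[Y]$ for $k$-varieties $Y$
\cite{NS19}. Let $f$ be general with Newton polytope $\Delta$, where
$\dim\Delta\geq2$. Let $\phi$ be a convex piecewise affine function on $\Delta$
that is rational on lattice points and induces a subdivision $\mathcal P$ into
lattice polytopes. By \cite[Theorem 3.14 and its proof]{NO22},
\begin{equation}\label{volumeEq}
\Vol\Big[\Zo\Big(\sum c_mt^{\phi(m)}x^m\Big)\Big]
=\sum_{\alpha\in\mathcal P,\ \alpha\not\subset\partial\Delta}
(-1)^{\dim\Delta-\dim\alpha}[\Zo(f_\alpha)].
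\end{equation}

\begin{theorem}[{\cite[Theorem 3.16]{Moe23}}]
Suppose that $\delta$ satisfies $(M)$ and is not stably rational. Then no lattice
polytope $\Delta\supset\delta$ of the same dimension is stably rational.
\end{theorem}

\begin{proof}
The case of segments is clear, so let $\dim\Delta\geq2$. Take $f$ very general
with Newton polytope $\Delta$. Let $\phi$ be the lower convex envelope of the
function equal to $0$ on the lattice points of $\delta$ and to $1$ on the other
lattice points of $\Delta$. Then $\delta$ is a cell of $\mathcal P$.

If $\Delta$ is stably rational, the left side of \eqref{volumeEq} is the class of
a point. The term of $\delta$ must then cancel, so
$[\Zo(f_\delta)]=[\Zo(f_\alpha)]$ for some cell $\alpha\neq\delta$. Choose a
facet of $\delta$ containing $\alpha\cap\delta$, and let $m$ be a lattice point
given by $(M)$ for this facet. Then $m\notin\alpha$.

Let $f'$ be obtained from $f$ by replacing $c_m$ with $t^{-1}c_m$. It is again
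very general, so $\Zo(f'_\delta)$ is stably birational to
$\Zo(f'_\alpha)=\Zo(f_\alpha)_K$. Hence $\Vol[\Zo(f'_\delta)]=[\Zo(f_\delta)]$.

Now compute this volume by \eqref{volumeEq}. The valuations of the coefficients
of $f'_\delta$ subdivide $\delta$ into the pyramids with apex $m$ over the facets
not containing $m$. These pyramids have height $1$. So their lattice points other
than $m$ lie in their bases, and the valuations agree with their lower convex
envelope at every lattice point. A cell not contained in $\partial\delta$ is
either $\{m\}$ or a pyramid of height $1$ with apex $m$. In the first case its
hypersurface is empty. In the second it is rational, since its equation is linear
in one torus coordinate. Thus $[\Zo(f_\delta)]$ is a multiple of the class of a
point, a contradiction.
\end{proof}

\end{document}
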